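\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathsf D}
\newcommand{\ff}{\mathbf f}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Dubrovin--Zhang hierarchies of semisimple bi-flat F-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double ramification hierarchies of the homogeneous F-cohomological field theories attached to a semisimple bi-flat F-manifold have explicit generalized bi-Hamiltonian structures and Virasoro symmetries. Conversely, for non-resonant exponents, every exact dispersive deformation of the hydrodynamic structure arises in this way.
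\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Witten and Kontsevich, the intersection theory of the moduli spaces of curves is governed by the KdV hierarchy. Dubrovin and Zhang \cite{DZ} attached a hierarchy of the same kind to any semisimple Frobenius manifold, by deforming its Principal Hierarchy together with the bi-Hamiltonian structure and the Virasoro symmetries. The deformations are classified by central invariants \cite{DLZ,CPS}, and the topological one has all central invariants equal to $\frac1{24}$ \cite{LWZ}.

There are two other roads to this hierarchy: the Givental--Teleman reconstruction \cite{Giv,Tel} and Buryak's double ramification (DR) hierarchy \cite{Bur}. They give Miura equivalent results \cite{BLS}. Buryak, Rossi and Shadrin \cite{BRS} conjectured a formula for the second Poisson bracket of the DR hierarchy. Buryak and Rossi \cite{BR2} proved it for semisimple cohomological field theories by transporting the bracket of \cite{LWZ}.

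These two constructions survive when the metric is dropped. Arsie, Buryak, Lorenzoni and Rossi attached F-cohomological field theories (F-CohFTs) and DR hierarchies to every semisimple flat F-manifold \cite{ABLR1,ABLR2}. The approach of Dubrovin and Zhang does not survive directly, because there is no Poisson bracket. Lorenzoni and Wang \cite{LW} proposed commuting odd flows as a substitute, and found such a \emph{generalized bi-Hamiltonian structure} for the Principal Hierarchy of a bi-flat F-manifold. Wang \cite{W} then studied the deformations in the scalar case. He asked for the Dubrovin--Zhang hierarchies of semisimple bi-flat F-manifolds, for their comparison with the other two constructions, and for their Virasoro symmetries. We treat these three problems in arbitrary dimension.

We describe a bi-flat F-manifold $M$ as a flat F-manifold with a linear Euler field, and work on a formal neighborhood of a point. Thus the flat coordinate $u$ takes values in a complex vector space $V$ of dimension $N$, there is a product $\circ$ with constant unit $e$, and
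\[
E=(1-Q)u+r,\qquad Qe=0 .
\]
We assume that the eigenvalues $q_1,\dots,q_N$ of $E\circ$ are pairwise distinct at $u=0$. They are the canonical coordinates, and $e_i=\pd/\pd q_i$ are the idempotents. Matrix entries always refer to this frame. The entries $Q_{ii}$ are constant on $M$. Fix $\gamma\in\C$ and put
\[
\mu=Q-\tfrac\gamma2,\qquad U=(E\circ)|_{u=0},\qquad \nu_i=\hf+\mu_{ii}.
\]
We call the $\nu_i$ the \emph{exponents}. With a $V$-valued odd field $\theta$, the structure of Lorenzoni and Wang is
\begin{equation}\label{hyd}
\pd_0u=\theta_x,\quad \pd_0\theta=0,\qquad
\pd_1^{[0]}u=E\circ\theta_x+u_x\circ(\hf+\mu)\theta,\quad
\pd_1^{[0]}\theta=-\theta_x\circ(\hf+\mu)\theta .
\end{equation}
The parameter $\gamma$ accounts for the freedom of adding a multiple of the dual product to the dual connection. For $N=1$ the exponent is the invariant $\bar K$ of \cite{W}.

Call $G\in\C^N$ \emph{admissible} if $G_i=0$ whenever $\nu_i\ne\frac12$. For each $i$, exactly one value of $\gamma$ makes $\nu_i=\frac12$. An admissible $G$ determines a homogeneous F-CohFT $c^G$ of conformal dimension $\gamma$. Its DR hierarchy has the form
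\[
D_{v,d}\,u=\pd_xP_dv,\qquad v\in V,\ d\ge0,
\]
and comes with a vector potential $F(u,u_x,\dots;\ve)$; see Sect.\,\ref{pre}. Let $\Omega=\sum_s\Omega_s\pd_x^s$ be the linearization of $F$, let $\Omega^1=\sum_ss\,\Omega_s\pd_x^{s-1}$, and define the operator
\begin{equation}\label{K}
K=\pd_x\,\Omega\,(\hf+\mu)+(\hf-\mu)\,\Omega\,\pd_x+U\pd_x+\pd_x\,\Omega^1\pd_x ,
\end{equation}
where products are compositions.

\begin{Th}\label{A}
For every admissible $G$, the flow $\pd_0$ and the flow
\[
\pd_1u=K\theta,\qquad \pd_1\theta=-\pd_0\big(\Omega(\hf+\mu)\theta+\Omega^1\theta_x\big)
\]
form a generalized bi-Hamiltonian structure. It is an exact deformation of \eqref{hyd} with central invariants $G_i/24$. The DR flows of $c^G$ extend to flows commuting with $\pd_0$ and $\pd_1$, and, with $P_{-1}=1$,
\begin{equation}\label{rec}
KP_d=\pd_x\big(P_{d+1}(d+\tfrac32+\mu)+P_dU\big),\qquad d\ge-1 .
\end{equation}
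\end{Th}

Collect the times $t_k$ and the potentials $f_a$ of the conservation laws into a $V$-valued series $\ff=\sum_{k\ge0}t_kz^k+\sum_{a\ge0}f_az^{-a-1}$. For $\mathbf g=\sum g_kz^k$ write $D_{\mathbf g}=\sum_{k\ge0}D_{g_k,k}$, and put
\[
L=z^2\pd_z+z(\hf+\mu)+U,\qquad \ell_m=z^{-1}L^{m+1},\qquad m\ge-1 .
\]

\begin{Th}\label{B}
For every admissible $G$, the DR hierarchy of $c^G$, extended by the variables $f_a$, has symmetries $\pd_{s_m}$, $m\ge-1$, such that
\begin{equation}\label{vir}
\pd_{s_m}u=D_{\ell_m\ff}\,u+E^{m+1}+\ve^2(\text{a differential polynomial}),
\end{equation}
and $[\pd_{s_m},\pd_{s_n}]=(n-m)\pd_{s_{m+n}}$.
\end{Th}

Neither theorem restricts the exponents. For the converse, call the exponents \emph{non-resonant} if none of them lies in $\mathbb Z\cup\mathbb Q_{<0}\cup\{\frac14,\frac16,\frac18,\dots\}$.

\begin{Th}\label{C}
If the exponents are non-resonant, then every exact deformation of \eqref{hyd} in even powers of $\ve$ is equivalent to the structure of Theorem~\ref{A} for exactly one admissible $G$. Each flow of the Principal Hierarchy has a unique deformation that commutes with it.
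\end{Th}

By \cite{BS,BSS}, the potential of any F-CohFT solves a polynomial hierarchy that is Miura equivalent to its DR hierarchy. Applied to the Givental-type theory $c^G$, this gives the comparison asked for in \cite{W}.

\begin{Cor}
The hierarchy solved by the potential of $c^G$ is generalized bi-Hamiltonian for every admissible $G$. For non-resonant exponents, the hierarchies obtained from exact deformations of \eqref{hyd}, from the Givental-type reconstruction, and from the DR cycle coincide up to Miura transformations.
\end{Cor}

Formula \eqref{K} is that of \cite{BRS} with the metric removed. The proof in \cite{BR2} relies on the metric throughout, and the formula fails for general homogeneous F-CohFTs (Sect.\,\ref{ex}). We work instead on curves cut into two parts along several nodes. The main observation is that $c^G$ is homogeneous on each part separately. The splitting formulas of \cite{BSSZ} turn this into \eqref{rec}. The operators $\ell_m$ are Givental's form of the Virasoro operators \cite{Giv}. Theorem~\ref{C} uses the pencil complex of \cite{LZ,CPS} and the weights found in \cite{W}, to which we reduce by a normal form of the pencil.

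Sect.\,\ref{pre} collects definitions and known results. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sects.\,\ref{sA}, \ref{sB} and \ref{sC}. Sect.\,\ref{ex} contains examples, and Sect.\,\ref{con} lists what remains open.

\section{Preliminaries}\label{pre}

\subsection{Generalized bi-Hamiltonian structures and their deformations}
Let $\cO=\C[[u]]$, $\cA=\cO[u^{(s)}:s\ge1]$ and $\hA=\cA[\theta^{(s)}:s\ge0]$. We adjoin power series in $\ve$ without changing notation, and give $\ve$ differential degree $-1$. A \emph{flow} is a graded derivation of $\hA$ commuting with $\pd_x$. The flows of super degree $p$ and differential degree $d$ form the space $\Der^p_d$. For $P\in V\otimes\cA$ define the flows $\iota_P$ and $X_P=[\pd_0,\iota_P]$ by
\[
\iota_Pu=0,\quad \iota_P\theta=P,\qquad X_Pu=\pd_xP,\quad X_P\theta=\pd_0P .
\]

A generalized bi-Hamiltonian structure is a pair of flows of super degree one with $[\tilde\pd_a,\tilde\pd_b]=0$ for $a,b=0,1$. It is a \emph{deformation} of \eqref{hyd} if it reduces to \eqref{hyd} at $\ve=0$ and is a series in $\ve^2$ whose $\ve^{2g}$ coefficient lies in $\Der^1_{2g+1}$. \emph{Equivalences} are the maps $\exp\mathrm{ad}\sum_{g\ge1}\ve^{2g}T_g$ with $T_g\in\Der^0_{2g}$. Let $\pd_e$ be the derivative in $u$ along $e$. A deformation is \emph{exact} if some $Z=\pd_e+\sum_{g\ge1}\ve^{2g}Z_g$, with $Z_g\in\Der^0_{2g}$, satisfies $[Z,\tilde\pd_0]=0$ and $[Z,\tilde\pd_1]=\tilde\pd_0$.

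The cohomology of $\mathrm{ad}\,\pd_0$ vanishes in positive differential degree \cite[Theorem 3.2]{W}. So we always normalize $\tilde\pd_0=\pd_0$. If two deformations agree below order $\ve^{2g}$, their difference at that order defines a class in $BH^1_{2g+1}$, where
\[
BH^p_d=\frac{\Der^p_d\cap\ker\mathrm{ad}\,\pd_0\cap\ker\mathrm{ad}\,\pd_1^{[0]}}{\Der^p_d\cap\mathrm{Im}\big(\mathrm{ad}\,\pd_1^{[0]}\,\mathrm{ad}\,\pd_0\big)} .
\]
The difference can be removed by an equivalence if this class vanishes. By \cite[Lemma 4.4]{LZ},
\begin{equation}\label{BH}
BH^p_d\cong H^p_d\big(\Der[\lambda],\mathrm{ad}\,\pd_\lambda\big),\qquad \pd_\lambda=\pd_1^{[0]}-\lambda\pd_0,\quad d\ge2 .
\end{equation}

For a cocycle $Y\in\Der^1_3$, let $H(u)$ be the matrix coefficient of $\theta_{xxx}$ in $Yu$. For $Y=[\pd_1^{[0]},X_P]$ with $P=Mu_x$ one finds $H=[M,E\circ]$. Hence the functions $H_{ii}$ depend only on the class of $Y$. The \emph{central invariants} of a deformation are the numbers $\frac13H_{ii}(0)$ computed from its $\ve^2$ term.

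\subsection{F-cohomological field theories}
An F-CohFT consists of classes $c_{g,n+1}(\omega;v_1,\dots,v_n)\in H^{\rm even}(\oM_{g,n+1})$. They are multilinear in an output $\omega\in V^*$ at the marking $0$ and in inputs $v_i\in V$ at the markings $1,\dots,n$, and they are $S_n$-equivariant. Inserting $e$ is the pull-back by the forgetful map $\pi$, and $c_{0,3}(\omega;v,e)=\omega(v)$. On a separating divisor the class is the contraction of the classes of the two components. Nothing is required at non-separating nodes.

Let $\mu_i$ and $U_i$ act on $v_i$ by $\mu$ and $U$, and put $\mu_0\omega=-\omega\mu$, $U_0\omega=\omega U$. Let $\Deg$ multiply a class by its complex degree. Write $\chi$ for $2g-2$ plus the number of markings. Homogeneity of conformal dimension $\gamma$ means that $\cE c=0$, where
\begin{equation}\label{E}
\cE c=\Deg\,c+\pi_*c(\dots,r)-\Big(\sum_i\mu_i+\frac\gamma2\chi\Big)c .
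\end{equation}

Given $R(z)=1+R_1z+\dots\in\mathrm{End}(V)[[z]]$ and $G\in\C^N$, define $c^G$ as a sum over stable trees rooted at the marking $0$, with vertices colored by $1,\dots,N$. A tree contributes the push-forward of the product of the following factors, divided by its number of automorphisms.
\begin{itemize}
\item A vertex of color $i$ and genus $g$ gives $G_i^g\exp(\sum_m\tau_{i,m}\kappa_m)$, where $\exp(-\sum_m\tau_{i,m}z^m)=(R^{-1}(z)e)_i$. In particular $\tau_{i,1}=(R_1e)_i$.
\item An input $v$ at such a vertex gives $(R^{-1}(\psi)v)_i$, and the output gives $\omega(R(-\psi_0)e_i)$.
\item An edge with parent of color $i$ and child of color $j$ gives the $(i,j)$ entry of $\frac{1-R^{-1}(\psi')R(-\psi'')}{\psi'+\psi''}$, where $\psi'$ belongs to the parent.
\end{itemize}

\begin{Th}[{\cite[Sect.\,4]{ABLR1}}]
There is a series $R(z)$ such that $c^G$ is an F-CohFT with genus zero part $M$ for all $G$. For admissible $G$ it is homogeneous of conformal dimension $\gamma$.
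\end{Th}
The constants $\delta_i$ of \cite{ABLR1} are our $-Q_{ii}$. From now on $G$ is admissible and $c=c^G$.

\subsection{The double ramification hierarchy}
The cycle $\DR_g(k_0,\dots,k_n)$, with $\sum k_i=0$, has degree $g$ and is polynomial in $k$ \cite{Sp}. It is compatible with forgetting a marking of weight zero, and on a separating divisor it is the product of the DR cycles of the components \cite{JPPZ,BR3}. We put $\Lambda=\DR_g(0)=(-1)^g\lambda_g$.

Index the separating divisors $\delta_\Gamma$ by splittings $\Gamma=(g_1,I;g_2,J)$ with $1\in J$, and let $k_J=\sum_{j\in J}k_j$. By \cite{Hain,MW,GZ},
\begin{equation}\label{hain}
\Lambda\,\DR_g(k)=\Lambda\frac{\Theta^g}{g!},\qquad \Lambda\,\Theta^{g+1}=0,\qquad
\Theta=\frac12\sum_ik_i^2\psi_i-\frac12\sum_\Gamma k_J^2\delta_\Gamma .
\end{equation}
On a separating divisor, $\Theta$ restricts to the sum of the classes $\Theta$ of the two components.

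In the next formulas $k_i$ stands for $\pd_x$ acting on the $i$-th copy of $u$, $|k|=\sum k_i$, and the sums run over the stable range:
\begin{align*}
F&=\sum_{g,n}\frac{\ve^{2g}}{n!}\int\lambda_g\DR_g(-|k|,k)\,c_{g,n+1}(\,\cdot\,;u,\dots,u),\\
P_dv&=\sum_{g,n}\frac{\ve^{2g}}{n!}\int\lambda_g\DR_g(-|k|,0,k)\,\psi_1^d\,c_{g,n+2}(\,\cdot\,;v,u,\dots,u).
\end{align*}
The flows $D_{v,d}$ commute, and $D_{e,0}=\pd_x$, $P_0v=\Omega v$, $\pd_eF=u$, $\pd_eP_d=P_{d-1}$ \cite{BR1,ABLR2}. In genus zero, the topological recursion relation and homogeneity say that $S=\sum_{d\ge-1}P_d|_{\ve=0}\,z^{-d-1}$ satisfies
\begin{equation}\label{S}
dS=z^{-1}du\circ S,\qquad SLS^{-1}=z^2\pd_z+z(\hf+\mu)+E\circ .
\end{equation}
Let $\mathcal P$ be the linear span of all $P_dv$ with $d\ge-1$.

\begin{Lem}\label{rig}
\begin{enumerate}
\item A differential operator with coefficients in $\hA$ that annihilates $\mathcal P$ is zero.
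\item A density $\rho\in\cA$ of degree $0$ that is conserved by all flows and vanishes at $\ve=0$ is a total derivative.
\item Let $\xi\in V\otimes\cA$ have degree $-1$. If $X_P\xi=X_\xi P$ for all $P\in\mathcal P$, then $\xi=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
At the lowest relevant order in $\ve$ only $S$ enters. For $T=\sum_{j\le n}T_j\pd_x^j$, the expression $(TS)S^{-1}$ is a polynomial in $z^{-1}$ with top coefficient $T_n(u_x\circ)^n$. Since $\det(u_x\circ)$ is not a zero divisor, (1) follows.

For (3), let $T$ be the linearization of the lowest term of $\xi$. The hypothesis reads $T\pd_xS=z^{-1}(\pd_x\xi)\circ S$, so $T$ has order zero. That term has positive differential degree, so it vanishes.

For (2), take the variational derivative of $\int\frac{\delta\rho}{\delta u}\pd_xS=0$. The linearization $T$ of $\delta\rho/\delta u$ is self-adjoint, so again $(T\pd_xS)S^{-1}$ is linear in $z^{-1}$. Hence $\delta\rho/\delta u=0$.
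\end{proof}

\section{Generalized bi-Hamiltonian structure of the DR hierarchy}\label{sA}

\subsection{Cuts}
A \emph{cut} of $\oM_{g,n+1}$ is a tuple $C=(g_1,I;g_2,J;p)$ with $I\sqcup J=\{0,\dots,n\}$, $p\ge1$ and $g_1+g_2+p-1=g$, such that
\[
\chi_1=2g_1-2+|I|+p>0,\qquad \chi_2=2g_2-2+|J|+p>0 .
\]
It has a gluing map $\xi_C$ from $\oM_C=\oM_{g_1,|I|+p}\times\oM_{g_2,|J|+p}$. Let $\cC$ be the set of cuts with $0\in I$ and $1\in J$, and let $\cC_1$ be the subset with $p=1$. For $C\in\cC$ and $m\ge1$ put
\[
\Delta_C(m)=\frac1{p!}\sum_{\substack{j_1+\dots+j_p=m\\ j_i\ge1}}j_1\cdots j_p\;
\DR_{g_1}(m,0,\dots,0,-j_1,\dots,-j_p)\boxtimes\DR_{g_2}(-m,0,\dots,0,j_1,\dots,j_p),
\]
with the weights $m$ and $-m$ at the markings $0$ and $1$. Such a sum of a polynomial divisible by $j_1\cdots j_p$ is a polynomial in $m$ without constant term. Let $B_C$ be the coefficient of $m$ in $\Delta_C(m)$, and let $[C]=\xi_{C*}B_C$. The class $B_C$ has bidegree $(g_1,g_2)$. For $C\in\cC_1$ we have $[C]=\Lambda\delta_C$.

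\begin{Lem}\label{cuts}
For every marking $l\ne0,1$,
\[
\sum_{C\in\cC}[C]=\Lambda(\psi_0+\psi_1),\qquad
\sum_{C\in\cC}\chi_1[C]=\chi\Lambda\psi_1,\qquad
\sum_{C\in\cC,\ l\in I}[C]=\Lambda\psi_1 .
\]
\end{Lem}
\begin{proof}
For $\DR=\DR_g(m,-m,0,\dots,0)$, Theorems 4 and 5 of \cite{BSSZ} state that
\[
m\psi_0\DR=\sum_{\cC}\frac{\chi_2}{\chi}\xi_{C*}\Delta_C(m),\qquad
m\psi_1\DR=\sum_{\cC}\frac{\chi_1}{\chi}\xi_{C*}\Delta_C(m)=\sum_{\cC,\ l\in I}\xi_{C*}\Delta_C(m).
\]
Take the coefficients of $m$ and use $\chi_1+\chi_2=\chi$.
\end{proof}

For $C\in\cC$, let $\Phi_C$ be the result of applying \eqref{E} to the first factor of $\xi_C^*c$. Thus $\Deg$ and $\chi$ are replaced by $\Deg_1$ and $\chi_1$, the degree and Euler characteristic of the first factor. The point carrying $r$ is added to the first factor, and $\sum\mu_i$ runs over $I$. For $p=1$, homogeneity of the first component gives
\begin{equation}\label{p1}
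\Phi_C=\sum_\alpha c(\omega;\dots,\mu e_\alpha)\boxtimes c(e^\alpha;\dots).
\end{equation}
The next lemma is the only step of this section that uses the tree sum.

\begin{Lem}\label{flux}
If $p\ge2$, then $\Phi_C=0$.
\end{Lem}
\begin{proof}
An edge of a tree cannot lie on a cycle. So the strata of the tree sum meet $\xi_C$ transversally, and the $p$ edges of $C$ split a single vertex into two. It follows that
\[
\xi_C^*c=\sum_jG_j^{p-1}A^j\boxtimes \bar A^j .
\]
Here $A^j$ and $\bar A^j$ are the tree sums on the two factors in which the $p$ half-edges carry no decoration and lie on one vertex, of color $j$. The class $A^j$ does not depend on $(g_2,J)$. The same formula holds with an extra input on either side. Restricting $\cE c=0$ to $\oM_C$ therefore gives
\begin{equation}\label{two}
\sum_jG_j^{p-1}\big(\cE A^j\boxtimes\bar A^j+A^j\boxtimes\cE\bar A^j\big)=0 .
\end{equation}

We compute the degree zero part of $\cE$ on any of these tree sums. Let $\star$ be the point carrying $r$. The map $\pi_*$ sends $\psi_l$ and $\delta_{l\star}$ to $1$, sends $\psi_\star$ and $\kappa_1$ to $\chi$, and kills the other boundary divisors. Put $M=[R_1,U]-\mu$, and consider the one-vertex tree of color $i$. The contributions are:
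\begin{itemize}
\item for an input $v$, the terms with $\psi_l$, $\delta_{l\star}$ and $\mu_l$ replace $v$ by $-UR_1v+R_1Uv-\mu v=Mv$;
\item in the same way, the output $\omega$ is replaced by $-\omega M$;
\item the terms with $\psi_\star$, $\kappa_1$ and $\gamma$ give the factor $\chi(-R_1Ue+UR_1e+\mu e)_i=-\chi(Me)_i$;
\item undecorated half-edges give nothing.
\end{itemize}
Now $\cE c_{0,3}(e^i;e_j,e_j)=0$ shows that $M_{ij}=0$ for $i\ne j$. Then $\cE c_{1,1}(e^i)=0$ shows that $G_iM_{ii}=0$.

Fix $g_1$, $I$ and $p$. In \eqref{two} choose $g_2=0$, $J=\{1\}$ and $v_1=e_i$, and take the degree zero part on the second factor. There $\bar A^j=\delta_{ij}$ and $\cE\bar A^j=(2-p)M_{ii}\delta_{ij}$. Since $G_iM_{ii}=0$, we get $G_i^{p-1}\cE A^i=0$ for every $i$. Hence $\Phi_C=\sum_jG_j^{p-1}\cE A^j\boxtimes\bar A^j=0$ for any $(g_2,J)$.
\end{proof}

For a class $\alpha$ of complex degree $|\alpha|$, define
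\[
\cT(\alpha)=\sum_{C\in\cC}\xi_{C*}\big(B_C\,\Deg_1\xi_C^*\alpha\big).
\]
By the projection formula, $\cT(\alpha\beta)=\alpha\cT(\beta)+\beta\cT(\alpha)$.

\begin{Prop}\label{key}
We have
\[
\sum_{\Gamma\in\cC_1}\int\Lambda\alpha\,\xi_{\Gamma*}\Phi_\Gamma
=\int\Lambda\alpha\big((1+|\alpha|+\mu_1)\psi_1-(1+\mu_0)\psi_0+U_1-U_0\big)c-\int\cT(\alpha)\,c .
\]
\end{Prop}
\begin{proof}
By Lemma~\ref{flux}, the left side equals $\sum_{\cC}\int B_C\,\xi_C^*\alpha\,\Phi_C$. We evaluate the terms of $\Phi_C$ with Lemma~\ref{cuts}.

The first factor of $\oM_C$ has dimension $g_1+\chi_1-1$. So under the integral, $\Deg_1$ acting on $c$ can be replaced by $\chi_1-1-\Deg_1$ acting on $\alpha$. This term gives
\[
\int\Lambda\alpha(\chi\psi_1-\psi_0-\psi_1)c-\int\cT(\alpha)c .
\]
The terms with $\mu_i$ and $\gamma$ give
\[
-\int\Lambda\alpha\Big(\mu_0\psi_0+\Big(\frac\gamma2\chi+\sum_{i\ne1}\mu_i\Big)\psi_1\Big)c .
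\]
Adding $\star$ to the first factor produces all cuts of $\oM_{g,n+2}$ in $\cC$ with $\star\in I$, except the divisor $\delta_{0\star}$. Since $\psi_1=\pi^*\psi_1+\delta_{1\star}$, the term with $r$ gives
\[
\int\Lambda(\psi_1-\delta_{0\star})\,\pi^*\alpha\;c(\dots,r)
=\int\Lambda\alpha\psi_1\,\pi_*c(\dots,r)+\int\Lambda\alpha(U_1-U_0)c .
\]
In the first integral on the right, $\Deg\,c$ acts as $\chi-2-|\alpha|$. By homogeneity we may therefore replace $\pi_*c(\dots,r)$ with $(\sum_i\mu_i+\frac\gamma2\chi-\chi+2+|\alpha|)c$. The three contributions add up to the right side.
\end{proof}

\subsection{The recursion}
We now take weights with $k_1=0$, and write $a=-k_0$ and $b_\Gamma=k_J$. Let $h$ and $h'$ be the half-edges on the first and second factors of $\oM_\Gamma$.

\begin{Lem}\label{Tth}
We have $\cT(\psi_1)=0$ and $\cT(\Theta)=\Lambda(\psi_1\Theta+\Theta^\flat)$, where
\[
\Theta^\flat=\frac12a^2\psi_0^2+\frac12\sum_{\Gamma\in\cC_1}b_\Gamma^2\,\xi_{\Gamma*}(\psi_h-\psi_{h'}).
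\]
\end{Lem}
\begin{proof}
Lemma~\ref{cuts} gives $\cT(\psi_0)=\Lambda\psi_0(\psi_0+\psi_1)$ and $\cT(\psi_l)=\Lambda\psi_l\psi_1$ for $l\ge2$. Clearly $\cT(\psi_1)=0$.

Let $\delta_\Gamma$ be a separating divisor. The transversal terms of $\xi_C^*\delta_\Gamma$ that lie on the first factor of $\oM_C$ correspond to the cuts $C'$ of the second factor of $\oM_\Gamma$ with $h'$ on the first side. On such a term $B_C$ restricts to $\Lambda\boxtimes B_{C'}$, because DR cycles split and $\Delta_{C'}$ has no constant term.

If $\Gamma\notin\cC_1$, the cuts $C'$ separate $0$ and $h'$ from $1$. Lemma~\ref{cuts} then gives $\cT(\delta_\Gamma)=\Lambda\psi_1\delta_\Gamma$. If $\Gamma\in\cC_1$, they separate $h'$ from $1$ and contribute $\Lambda(\psi_{h'}+\psi_1)$. In this case $C=\Gamma$ also contributes the excess term $-\Lambda\psi_h$, so
\[
\cT(\delta_\Gamma)=\Lambda\psi_1\delta_\Gamma+\Lambda\,\xi_{\Gamma*}(\psi_{h'}-\psi_h).
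\]
Substitute these formulas into \eqref{hain}.
\end{proof}

\begin{Prop}\label{recp}
The recursion \eqref{rec} holds.
\end{Prop}
\begin{proof}
For $d=-1$ it follows from $P_0v=\Omega v$, so let $d\ge0$. All sums over $\Gamma$ below run over $\cC_1$, which is partially ordered by position along the path from $0$ to $1$. Put $\sD=\Theta^g/g!$ and $\sD^-=\Theta^{g-1}/(g-1)!$, with $\sD^-=0$ for $g=0$. Let
\[
y=(\pd_{k_1}-\pd_{k_0})\Theta=a\psi_0-\sum_\Gamma b_\Gamma\delta_\Gamma .
\]
Differentiating $\Lambda\Theta^{g+1}=0$ once and twice in this direction gives
\begin{equation}\label{dth}
\Lambda y\sD=0,\qquad \Lambda\Big(\psi_0+\psi_1-\sum_\Gamma\delta_\Gamma\Big)\sD=-\Lambda y^2\sD^- .
\end{equation}
On the first factor of $\oM_\Gamma$, the analogous derivative of $\Theta$ is
\[
y_\Gamma=a\psi_0+b_\Gamma\psi_h-\sum_{\Gamma'<\Gamma}b_{\Gamma'}\delta_{\Gamma'} .
\]
By \eqref{hain} and \eqref{dth} on the two factors,
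\[
\Lambda\,\big((\pd_{k_h}-\pd_{k_0})\DR_{g_1}\big)\boxtimes\DR_{g_2}=\Lambda\,y_\Gamma\,\xi_\Gamma^*\sD^- .
\]

Apply both sides of \eqref{rec} to $v_1$ and pair with $\omega$. Substitute $u=\sum_{l=2}^nv_le^{k_lx}$ and take the multilinear part of the coefficient of $(-\ve^2)^g$. The composition of $\Omega$ with $P_d$ becomes a sum over $\Gamma\in\cC_1$. A derivative to the left of $\Omega$ gives $a$, a derivative to its right gives $b_\Gamma$, and $\Omega^1$ gives $\pd_{k_h}-\pd_{k_0}$. In the second term of \eqref{K} we use $\Lambda\sum b_\Gamma\delta_\Gamma\sD=\Lambda a\psi_0\sD$. By \eqref{p1}, the left side of \eqref{rec} minus the right side is $a$ times
\begin{multline*}
\sum_\Gamma\int\Lambda\psi_1^d\sD\,\xi_{\Gamma*}\Phi_\Gamma
+\int\Lambda\psi_1^d\sD^-\sum_\Gamma b_\Gamma\,\xi_{\Gamma*}(y_\Gamma)\;c\\
+\int\Lambda\psi_1^d\sD\Big(\frac12\sum_\Gamma\delta_\Gamma+(\hf+\mu_0)\psi_0+U_0-(d+\tfrac32+\mu_1)\psi_1-U_1\Big)c .
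\end{multline*}

Apply Proposition~\ref{key} to $\alpha=\psi_1^d\sD$. Here $|\alpha|=d+g$, and Lemma~\ref{Tth} gives $\cT(\alpha)=\Lambda\psi_1^d(g\psi_1\sD+\sD^-\Theta^\flat)$. All terms with $\mu$ and $U$ cancel. By \eqref{dth}, what remains is
\[
\int\Lambda\psi_1^d\sD^-\Big(\frac12y^2+\sum_\Gamma b_\Gamma\,\xi_{\Gamma*}y_\Gamma-\Theta^\flat\Big)c .
\]
The bracket is zero, as one sees by adding the two identities
\begin{align*}
\frac12y^2&=\frac12a^2\psi_0^2-a\psi_0\sum_\Gamma b_\Gamma\delta_\Gamma+\sum_{\Gamma'<\Gamma}b_{\Gamma'}b_\Gamma\delta_{\Gamma'}\delta_\Gamma-\frac12\sum_\Gamma b_\Gamma^2\,\xi_{\Gamma*}(\psi_h+\psi_{h'}),\\
\sum_\Gamma b_\Gamma\,\xi_{\Gamma*}y_\Gamma&=a\psi_0\sum_\Gamma b_\Gamma\delta_\Gamma-\sum_{\Gamma'<\Gamma}b_{\Gamma'}b_\Gamma\delta_{\Gamma'}\delta_\Gamma+\sum_\Gamma b_\Gamma^2\,\xi_{\Gamma*}\psi_h .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{A}}
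Since $\Omega\theta_x=\pd_0F$, we have
\[
K\theta=\pd_x\big(\Omega(\hf+\mu)\theta+\Omega^1\theta_x\big)+\pd_0\big((\hf-\mu)F+Uu\big).
\]
This gives $[\pd_0,\pd_1]=0$.

We use two observations. First, if $f\in\hA$ has positive super degree and $\iota_Pf=0$ for all $P\in\mathcal P$, then $f=0$, by Lemma~\ref{rig}(1). Second, a flow $T$ of non-negative super degree with $[\pd_0,T]=0$ and $Tu=0$ is zero, because $\pd_xT\theta=0$.

Let $P,\bar P\in\mathcal P$. The DR flows commute, so $X_P\bar P=X_{\bar P}P$. Hence $[X_P,\iota_{\bar P}]=0$ and $[X_P,X_{\bar P}]=0$. By Proposition~\ref{recp}, $KP=\pd_xP^+$ for some $P^+\in\mathcal P$. So $W_P=[\pd_1,\iota_P]$ agrees with $X_{P^+}$ on $\cA$.

Put $T=[\pd_1,X_P]$. The Jacobi identity gives $[T,\iota_{\bar P}]=-[X_P,W_{\bar P}]$. Evaluating on $u$,
\[
\iota_{\bar P}(Tu)=-[X_P,X_{\bar P^+}]u=0 .
\]
So $Tu=0$, and since $T$ commutes with $\pd_0$ we get $T=0$. Thus the extended DR flows $X_P$ commute with $\pd_0$ and $\pd_1$.

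Next, $[\pd_0,W_P]=-[\pd_1,X_P]=0$, so $W_P=X_{P^+}$ by the second observation. Therefore
\[
[[\pd_1,\pd_1],\iota_P]=2[\pd_1,X_{P^+}]=0 .
\]
The two observations now give $[\pd_1,\pd_1]=0$.

At $\ve=0$ we have $d\Omega=du\circ$, and \eqref{S} gives $E\circ=\Omega(\hf+\mu)+(\hf-\mu)\Omega+U$. So the leading term is \eqref{hyd}. From $\pd_eF=u$ we get $\pd_e\Omega=1$ and $[\pd_e,\pd_1]=\pd_0$, which is exactness.

Finally, $\int\lambda_1\DR_1(-b,b)=b^2/24$. So at $u=0$ the coefficient of $\ve^2\pd_x^2$ in $\Omega$ is $\hat G/24$, where $\hat G=\mathrm{diag}(G_i)$. Then $H(0)=\frac1{24}(3\hat G+[\hat G,\mu])$, and the central invariants are $G_i/24$. \qed

\section{Virasoro symmetries}\label{sB}

\subsection{The tau-cover}
Define $V$-valued densities by $h_0=-u$ and
\[
h_j=(-1)^{j+1}\sum_{g,n}\frac{\ve^{2g}}{n!}\int\lambda_g\DR_g(-|k|,k)\,\psi_0^{j-1}c_{g,n+1}(\,\cdot\,;u,\dots,u),\qquad j\ge1 .
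\]
They are conserved. Indeed, on $|k|=0$ the multilinear parts of $D_{v,d}h_j$ are, up to sign,
\[
\int\Lambda\psi_0^{j-1}\psi_1^d\sum_{\Gamma\in\cC_1}b_\Gamma\delta_\Gamma\,\sD\,c ,
\]
and these vanish by \eqref{dth} with $a=0$.

Write $D_{v,d}h_j=\pd_x\Xi_{j;v,d}$, where $\Xi_{j;v,d}$ has no constant term. The \emph{tau-cover} is the ring of power series in the $t_k$ and $\ve$ with coefficients in $\cA[f_0,f_1,\dots]$. The flows extend to it by
\[
D_{v,d}t_k=\delta_{dk}v,\qquad D_{v,d}f_j=\Xi_{j;v,d}.
\]
They still commute, and we keep the notation $\pd_x=D_{e,0}$. Note that $D_{v,d}f_0=-P_dv$. We call elements of $\cA$ \emph{local} and give $t_k$ and $f_j$ degree $-1$. All expressions below are homogeneous and even in $\ve$. Since $[L,z^{-1}]=-1$, we have $[\ell_m,\ell_n]=(n-m)\ell_{m+n}$. Put
\[
\mathbf y_m=D_{\ell_m\ff}\,\ff-\ell_m\ff ,
\]
a series in negative powers of $z$.

\begin{Lem}\label{g0}
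At $\ve=0$, the formulas $\pd_{s_m}u=D_{\ell_m\ff}u+E^{m+1}$ and $\pd_{s_m}\ff=\mathbf y_m$ define a flow commuting with all $D_{v,d}$.
\end{Lem}
\begin{proof}
The genus zero recursion relation at the marking $0$ and the string equation give $\pd_x\ff=S^{-1}e$. Let the subscripts $+$ and $-$ denote the parts with non-negative and negative powers of $z$. By \eqref{S}, a variation $\dot u$ of $u$ changes $S^{-1}(Svz^d)_+$ by
\begin{equation}\label{var}
-z^{-1}S^{-1}(\dot u\circ P_{d-1}v).
\end{equation}
Taking $\dot u=u_x$ shows that $D_{v,d}\ff=S^{-1}(Svz^d)_+$, since both sides have the same $x$-derivative and agree at $u=0$. Hence $\mathbf y_m=-S^{-1}(S\ell_m\ff)_-$.

By \eqref{S}, the negative part of $S\ell_mD_{v,d}\ff$ is $z^{-1}E^{m+1}\circ P_{d-1}v$. Differentiating $\mathbf y_m$, we find that $D_{v,d}\mathbf y_m$ equals \eqref{var} with $\dot u=D_{\ell_m\ff}u+E^{m+1}$. So the flows commute on $\ff$, and therefore also on $u=-\pd_xf_0$.
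\end{proof}

\subsection{Proof of Theorem \ref{B}}
We argue by induction on $m$. Suppose that $\pd_{s_m}$ is defined on $\cA$, has the form \eqref{vir}, and commutes with the $D_{v,d}$. For $m=-1$ we take $\pd_{s_{-1}}u=D_{\ell_{-1}\ff}u+e$, which is a symmetry because $\pd_eP_d=P_{d-1}$.

\emph{Extension to the tau-cover.} Since $\pd_x\ff$ is local, $\pd_{s_m}-D_{\ell_m\ff}$ preserves $\cA$. Hence
\[
\beta_{v,d}=\pd_{s_m}(D_{v,d}\ff)-D_{v,d}\mathbf y_m
\]
is local. It vanishes at $\ve=0$ by Lemma~\ref{g0}, and $D_{v,d}\beta_{e,0}=\pd_x\beta_{v,d}$. Lemma~\ref{rig}(2) gives $\beta_{e,0}=\pd_xO_m$ with $O_m$ local of degree $-1$. Put $\pd_{s_m}\ff=\mathbf y_m+O_m$. Then
\[
[\pd_{s_m},D_{v,d}]\ff=\beta_{v,d}-D_{v,d}O_m .
\]
This is killed by $\pd_x$, has degree $0$ and vanishes at $\ve=0$. So it is zero.

\emph{The next symmetry.} Let $\xi=-\pd_{s_m}f_0$. It satisfies $D_{v,d}\xi=\pd_{s_m}P_dv$ and $\pd_x\xi=\pd_{s_m}u$, so it evolves exactly as $\theta$ does under $X_{P_dv}$. The identity $[\pd_1,X_{P_dv}]u=0$ is linear in $\theta$. Substituting $\xi$ for $\theta$ shows that $\pd_{s_{m+1}}u:=K\xi$ is a symmetry. Moreover
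\[
\xi=\sum_{k\ge-1}P_k\,(\ell_m\ff)_k+\ve^2(\text{local}),\qquad
\ell_{m+1}=\big(z^2\pd_z+z(\tfrac32+\mu)+U\big)\ell_m .
\]
So \eqref{rec} gives $K\xi=D_{\ell_{m+1}\ff}u+(\text{local})$. At $\ve=0$ the local term is $E\circ E^{m+1}$, by \eqref{hyd}. This completes the induction.

\emph{Commutation relations.} The derivation $V_m=D_{\ell_m\ff}-\pd_{s_m}$ preserves $\cA$, and $V_m\ff=\ell_m\ff-O_m$. Hence
\[
W'=[V_m,V_n]-(m-n)V_{m+n}
\]
takes local values on $u$ and $\ff$, and $W'\ff=0$ at $\ve=0$. The symmetry $W=[\pd_{s_m},\pd_{s_n}]-(n-m)\pd_{s_{m+n}}$ differs from $W'$ by a combination of the $D_{v,d}$, and it kills the times. So $W=W'-D_{W'\ff}$, and $W\ff$ is local of degree $-1$. Lemma~\ref{rig}(3), applied to $-Wf_0$, gives $Wu=0$. Then $\pd_xW\ff=0$, and $W\ff=0$ by degree. \qed

\section{Classification of exact deformations}\label{sC}

In this section the exponents are non-resonant. We compute the groups \eqref{BH} by localizing at $\lambda=q_j$.

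\subsection{Localization and normal form}
Let $\lambda'=\lambda-q_j(0)$ and $\cO_j=\C[[u,\lambda']]$. Let $\Der_j$ be the complex $\Der[\lambda]$ with coefficients extended from $\cO[\lambda]$ to $\cO_j$.

\begin{Lem}\label{loc}
The map $\Der[\lambda]\to\bigoplus_j\Der_j$ induces an isomorphism on $H^p_d$ for $d-p\ge2$.
\end{Lem}
\begin{proof}
The differential preserves $d-p$. Filter by $p$ plus the number of factors $u^{(s)}$, $s\ge1$, in the components of a flow. The filtration is finite in each bidegree. On each component, the associated graded differential is the $\cO[\lambda]$-linear operator
\[
\sum_j(q_j-\lambda)\hat d_j,\qquad \hat d_j=\sum_{s\ge1}\theta_j^{(s+1)}\frac{\pd}{\pd u_j^{(s)}},
\]
where the subscript $j$ refers to the idempotent frame.

As in \cite{CPS}, the complex $\C[u_j^{(s)},\theta_j^{(s+1)}:s\ge1]$ is the sum of $\C$ and a $\hat d_j$-contractible complex. On a summand of $\hA[\lambda]$ that involves the contractible part for some $j$, multiplication by $q_j-\lambda$ is null-homotopic. The only other summand is $\cO[\lambda][\theta,\theta_x]$, which occurs only for $d-p\le1$.

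So for $d-p\ge2$ the first page is a direct sum of modules, each killed by some $q_j-\lambda$. The rings $\cO_i$ are flat over $\cO[\lambda]$. Such a module is unchanged by tensoring with $\cO_j$ and is killed by tensoring with $\cO_i$ for $i\neq j$. Hence the map is an isomorphism on the first page.
\end{proof}

\begin{Lem}\label{nf}
Let $\nu=\nu_j$. Over $\cO_j$ there are coordinates $w,p^1,\dots,p^{N-1}$ and odd coordinates $\phi,\sigma^1,\dots,\sigma^{N-1}$, linear in $\theta$, such that
\[
\pd_\lambda w=w\phi_x+\nu w_x\phi,\qquad \pd_\lambda\phi=\nu\phi\phi_x,\qquad
\pd_\lambda p^a=\sigma^a_x,\qquad \pd_\lambda\sigma^a=0 .
\]
The function $w$ is a unit times $q_j-\lambda$. On $w=0$, the coefficient of $\phi$ in $\theta$ is a unit times $e_j$. The locus $w=p=0$ is the line $u=\lambda'e$.
\end{Lem}
\begin{proof}
Put $t=q_j-\lambda$. Away from $t=0$, the flow $\pd_\lambda$ is a generalized Hamiltonian structure of hydrodynamic type, so it defines a flat torsion-free connection \cite{LW}. The flat vector fields are $(E\circ-\lambda)Y$, where
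\[
dY=-\sum_i\frac{dq_i}{q_i-\lambda}\,e_i\circ(\hf+\mu)Y .
\]
This system has a simple pole along $t=0$. Its residue has rank one and eigenvalue $-\nu\notin\mathbb Z$. So there is a basis of solutions $t^{-\nu}T_0,T_1,\dots,T_{N-1}$, where the $T_\alpha$ form a frame over $\cO_j$ and $T_0$ is parallel to $e_j$ on $t=0$.

The fields $t^{-1}(E\circ-\lambda)T_0$ and $(E\circ-\lambda)T_a$ are regular, and they form a frame because $\det(E\circ-\lambda)$ is a unit times $t$. Let $\omega^0,\omega^a$ be the dual coframe. Flat vector fields commute, so $t^{\nu-1}\omega^0$ and the $\omega^a$ are closed. Write $\omega^a=dp^a$, and choose the constants of integration, which depend on $\lambda$, so that $p^a$ vanishes at $u=\lambda'e$. Since $\nu\notin\mathbb Z$, termwise integration in $t$ gives
\[
t^{\nu-1}\omega^0=d(t^\nu f)/\nu,\qquad f\in\cO_j .
\]
The function $f$ is a unit, because $\omega^0$ does not vanish at the origin.

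Set $w=tf^{1/\nu}$ and $\theta=fT_0\phi+\sum_aT_a\sigma^a$. Then $\pd_\lambda p^a=\sigma^a_x$ and $\pd_\lambda(w^\nu/\nu)=(w^\nu\phi)_x$. The identity $\pd_\lambda^2=0$ forces $\pd_\lambda\sigma^a=\pd_\lambda(w^\nu\phi)=0$. These are the stated formulas.
\end{proof}

\subsection{Cohomology and proof of Theorem \ref{C}}

\begin{Prop}\label{coh}
We have $BH^0_d=0$ for $d\ge2$, and $BH^1_d=0$ for odd $d\ge5$. A class in $BH^1_3$ is zero if $H_{jj}$ vanishes on the line $\C e$ for every $j$ with $\nu_j=\frac12$.
\end{Prop}
\begin{proof}
By \eqref{BH} and Lemma~\ref{loc}, it suffices to treat $\Der_j$ in the coordinates of Lemma~\ref{nf}. It is the direct sum of two subcomplexes. The flows that move only $p$ and $\sigma$ form $N-1$ copies of the mapping cone of $\pd_x$ on $(\hA,\pd_\lambda)$. The flows $Y$ that move only $w$ and $\phi$ are pairs $(A,B)=(Yw,Y\phi)$. On pairs of super degree $k$ the differential is
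\begin{equation}\label{diff}
\begin{pmatrix}\pd_\lambda-\nu\phi\pd_x-\phi_x&(-1)^{k+1}(w\pd_x+\nu w_x)\\0&\pd_\lambda-\nu\phi\pd_x+\nu\phi_x\end{pmatrix}.
\end{equation}

Filter $\hA$ by the degree in the $\phi^{(s)}$, and filter the pairs in the same way, subtracting one for $B$. The graded differential is the de Rham differential $p^{(s)}\mapsto\sigma^{(s+1)}$. By the Poincar\'e lemma, setting $p^{(s)}=\sigma^{(s+1)}=0$ for all $s\ge0$ is a quasi-isomorphism. After this reduction $\lambda'$ and the $\sigma^a$ are constants.

Let $\iota=\pd/\pd\phi_x$. The anticommutator $[\pd_\lambda,\iota]$ is the derivation that multiplies $w^{(s)}$ by $1+s\nu$ and $\phi^{(s)}$ by $(s-1)\nu$. Consider a monomial of differential degree $d$, of degree $n$ in the $w^{(s)}$, $s\geq0$, and of degree $k'$ in the $\phi^{(s)}$. Its eigenvalue is $n+\nu(d-k')$. This is non-zero for $d>k'$, because $\nu\notin\mathbb Q_{\le0}$. So $\hA$ has no cohomology when the differential degree exceeds the super degree. Hence the mapping cones contribute nothing to $H^0_d$ for $d\geq2$, or to $H^1_d$ for $d\ge3$.

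Let $\iota$ act on both components of a pair, and let $\mathcal N$ be its anticommutator with \eqref{diff}. The operator $\mathcal N$ is triangular, with off-diagonal entry $\pm w\,\pd/\pd\phi$. Let $l\ge0$ be $d$ minus the number of factors $\phi^{(s)}$ with $s\ge1$. The diagonal entries of $\mathcal N$ multiply a monomial by
\[
n-1+\nu l\quad\text{in }A,\qquad\qquad n+\nu(l+1)\quad\text{in }B .
\]
These are the weights of \cite[Sect.\,3.3]{W}. The second is never zero. In the bidegrees under consideration $l\ge2$ in $A$, so the first can vanish only if $n=0$. This forces super degree one, $A=\phi^{(d)}$ and $\nu(d-1)=1$. For odd $d$, non-resonance leaves only $d=3$ and $\nu=\frac12$.

The operator $\mathcal N$ commutes with the differential and is null-homotopic, so the cohomology is that of its generalized kernel. This proves the vanishing statements. It also shows that for $\nu=\frac12$ a class in $H^1_3(\Der_j)$ is determined by the coefficient of $\phi_{xxx}$ in $A$ at $w=p=0$. By Lemma~\ref{nf}, that coefficient is a unit times $H_{jj}(\lambda'e)$.
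\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $Y$ be the $\ve^2$ term of an exact deformation. Exactness gives $[Z_1,\pd_0]=0$ and $[\pd_e,Y]=-[Z_1,\pd_1^{[0]}]$. So $[\pd_e,Y]$ is a coboundary, and $\pd_eH_{jj}=0$ for all $j$.

Put $G_j=8H_{jj}(0)$ if $\nu_j=\frac12$, and $G_j=0$ otherwise. The structure of Theorem~\ref{A} for this $G$ is also exact. So for each $j$ with $\nu_j=\frac12$, the two functions $H_{jj}$ agree on the line $\C e$. By Proposition~\ref{coh}, an equivalence makes the two structures agree at order $\ve^2$, and then successively at every higher order. The central invariants show that $G$ is unique.

The deformed flows exist by Theorem~\ref{A}. They are unique because $BH^0_d=0$ for $d\ge2$.
\end{proof}

\section{Examples}\label{ex}

\subsection{Dimensions one and two}
For $N=1$, $r=0$ and $\gamma=0$ we have $F=\frac12u^2+\frac{G\ve^2}{24}u_{xx}$. Then
\[
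K=u\pd_x+\hf u_x+\frac{G\ve^2}8\pd_x^3 ,
\]
which is the KdV structure, of $D$-type in the terminology of \cite{W}.

For $N=2$ and $m\ne0,\pm1$, consider the genus zero vector potential and Euler field
\[
\big(\hf u_1^2,\ u_1u_2+u_2^{m+1}\big),\qquad E=u_1\pd_{u_1}+\tfrac1mu_2\pd_{u_2},
\]
near a point with $u_2\ne0$. The canonical coordinates are $u_1$ and $u_1+(m+1)u_2^m$, and
\[
Q_{11}=0,\qquad Q_{22}=1-\tfrac1m .
\]
Since $Q_{11}\ne Q_{22}$, this is not a Frobenius manifold. The choice $\gamma=0$ gives the exponents $(\frac12,\frac32-\frac1m)$, and the choice $\gamma=2-\frac2m$ gives $(\frac1m-\frac12,\frac12)$. So one Principal Hierarchy has two one-parameter families of Dubrovin--Zhang hierarchies. For irrational $m$, Theorem~\ref{C} shows that no value of $\gamma$ with non-resonant exponents yields any other non-trivial one.

\subsection{A non-semisimple theory}
Let $V=\C[y]/(y^2)$ and $c_{g,n+1}(\omega;v_1,\dots,v_n)=\omega(v_1\cdots v_n)$. This F-CohFT is homogeneous with $r=0$, $\gamma=0$ and $Qy=qy$, for any $q\in\C$. We have
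\[
P_0y=yu,\qquad P_1y=y\big(\hf u^2+\tfrac{\ve^2}{12}u_{xx}\big),
\]
and the $\ve^2$ term of $K$ is $\frac18\pd_x^3$. For $d=0$, the recursion \eqref{rec} would require $\frac18=\frac1{12}(\frac32+q)$. It fails for $q\ne0$. So \eqref{rec} does not follow from homogeneity and the F-CohFT axioms alone, and an input such as Lemma~\ref{flux} is needed.

\section{Conclusion}\label{con}

The homogeneous F-CohFTs of a semisimple bi-flat F-manifold give hierarchies with a generalized bi-Hamiltonian structure, a tau-cover and Virasoro symmetries. For non-resonant exponents these are all the exact dispersive deformations.

We have not proved uniqueness for resonant exponents, where additional infinitesimal deformations exist already for $N=1$ \cite[Sect.\,4.3]{W}. We have not treated viscous deformations, which contain odd powers of $\ve$. Finally, for Frobenius manifolds the local terms $O_m$ can be brought to a form in which the Virasoro symmetries act linearly on the tau function \cite{LWZ}. We do not know what replaces this linearization when there is no metric.

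\end{document}
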